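\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm*}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\kk}{{\sf k}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\sym}{\mathfrak S}
\newcommand{\alt}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
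\newcommand{\bw}{{\mathsf\Lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ch}{char}

\title{The radical of a general sparse symmetric ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ideals generated by the orbits, under the symmetric group, of polynomials that have prescribed supports and general coefficients. For homogeneous supports we show that the radical is generated by all squarefree monomials of one degree, in any number of variables and in any characteristic. This proves the homogeneous half of a conjecture of Kretschmer. The inhomogeneous half is false. We replace it by a description of the zero set for arbitrary supports, which decides exactly when the radical is monomial. In characteristic zero we also find all permutation groups for which general homogeneous orbits always have monomial radical. Besides the symmetric groups and the alternating groups of degree at least four, there is only $\PGL_2(5)$.
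\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be an infinite field, and let the symmetric group $\sym_n$ act on $R=\kk[x_1,\dots,x_n]$ by $\sigma\cdot x_i=x_{\sigma(i)}$. Given a subgroup $G\subseteq\sym_n$ and $f_1,\dots,f_r\in R$, we write
\[
(G\cdot f_1,\dots,G\cdot f_r)=(g\cdot f_j : g\in G,\ 1\le j\le r).
\]
Every $G$-stable ideal has this form. Its generators are numerous but far from independent, so the usual dimension counts for general systems of equations do not apply to them. This paper concerns the zero sets of such ideals when the monomials of each $f_j$ are fixed in advance and the coefficients are general.

A \emph{support set} is a nonempty finite set $A\subset\N^n$. It is \emph{homogeneous} if all $a\in A$ have the same degree $|a|=a_1+\dots+a_n$. The polynomials $\sum_{a\in A}c_ax^a$ with support $A$ are parametrized by $(\kk^*)^A$, and a statement holds for a \emph{general} such polynomial if it holds on a nonempty Zariski-open subset. Zero sets are always taken over the algebraic closure of $\kk$. Put
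\[
\supp(a)=\{i:a_i\ne0\},\qquad \kappa=\kappa(A)=\min_{a\in A}\#\supp(a),
\]
and let $J_\kappa$ be the ideal generated by the squarefree monomials of degree $\kappa$, with $J_0=R$. If $f$ has support $A$, then $(\sym_n\cdot f)\subseteq J_\kappa$. Thus every point with fewer than $\kappa$ nonzero coordinates is a zero of $(\sym_n\cdot f)$. Kretschmer showed that for three kinds of supports there are no other zeros.

\begin{thm}[{\cite[Theorem 1]{Kre}}]\label{thm:Kre}
Let $A$ be a homogeneous support set. A general $f$ with support $A$ satisfies $\sqrt{(\sym_n\cdot f)}=J_\kappa$ in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $A$ contains the exponent of a power of a variable;
\item $A$ is contained in one $\sym_n$-orbit;
\item $A$ is $\sym_n$-stable, $\ch(\kk)=0$ and $n\ge5$.
\end{enumerate}
\end{thm}

He then proposed the following statement, which we quote from the arXiv version of his paper.

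\begin{conj}[{\cite[Conjecture 2]{Kre}}]\label{conj}
Let $A$ be a support set and let $f$ be general with support $A$.
\begin{enumerate}[\quad\rm(a)]
\item If $A$ is homogeneous, then $\sqrt{(\sym_n\cdot f)}=J_\kappa$.
\item If $A$ is not homogeneous, then for some $1\le e\le\deg f$ one has
\[
\VV(\sym_n\cdot f)\subseteq\VV(J_\kappa)\cup\VV(x_i^e-x_j^e:1\le i,j\le n).
\]
\end{enumerate}
\end{conj}

We prove (a). Part (b) fails for simple reasons (Example~\ref{ex:false}), and we determine what holds in its place. To state the answer, let $Y_s$ be the set of points with exactly $s$ nonzero coordinates. For $S\subseteq[n]=\{1,\dots,n\}$, let $\one_S\in\Z^n$ be the indicator vector of $S$.

\begin{defn}\label{def:exc}
Let $A_1,\dots,A_r$ be support sets and let $\kappa=\min_j\kappa(A_j)$. For $\kappa\le s\le n$, put
\[
E_s=\{(j,a):a\in A_j,\ \#\supp(a)\le s\}.
\]
We call $s$ \emph{exceptional} if
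\begin{enumerate}[\quad(i)]
\item all pairs in $E_s$ have the same index $j$;
\item either $s=n$, or the set $\supp(a)$ is the same for all $(j,a)\in E_s$;
\item the exponents occurring in $E_s$ do not all have the same degree.
\end{enumerate}
An exceptional $s$ is \emph{vertical} if these exponents lie on a line parallel to $\one_S$ for some $s$-element set $S$.
\end{defn}

\begin{introthm*}[Theorem~\ref{thm:main}]
Let $\kk$ be an infinite field and let $n\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item Conjecture~\ref{conj}(a) holds. Moreover, if $f$ is any nonconstant homogeneous polynomial with support $A$, then for general $t\in(\kk^*)^n$ the orbit of $f(t_1x_1,\dots,t_nx_n)$ generates an ideal with radical $J_{\kappa(A)}$.
\item Let $f_1,\dots,f_r$ be general with supports $A_1,\dots,A_r$, and let $I=(\sym_n\cdot f_1,\dots,\sym_n\cdot f_r)$. For $s\ge\kappa$, the set $\VV(I)\cap Y_s$ is
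\begin{itemize}
\item empty, if $s$ is not exceptional;
\item finite and nonempty, if $s$ is exceptional and not vertical;
\item the set of points of $Y_s$ whose nonzero coordinates have their product in a certain nonempty finite set, if $s$ is vertical.
\end{itemize}
In particular, $\sqrt I$ is monomial if and only if no $s$ is exceptional, and then $\sqrt I=J_\kappa$.
\item Suppose $\ch(\kk)=0$ and let $G\subseteq\sym_n$. The ideal $\sqrt{(G\cdot f)}$ is monomial for general $f$ with any given homogeneous support if and only if $G=\sym_n$, or $G$ is the alternating group and $n\ge4$, or $n=6$ and $G$ is conjugate to $\PGL_2(5)$.
\end{enumerate}
\end{introthm*}

Both the genericity in (1) and the passage to the radical are needed, as examples in \cite[\S2]{Kre} show. Proposition~\ref{prop:explicit} gives an explicit rescaling $t$ that works.

As far as we know, Theorem~\ref{thm:Kre} is the best earlier result on Conjecture~\ref{conj}(a). In its first two cases the desired property follows from an open condition, which can be checked on a single monomial. The third case is a dimension count that relies on the symmetry of $A$. For a general support we argue differently. A solution that exists for general coefficients is an algebraic function of them, and a valuation of the resulting function field turns it into a rational matrix $N$. The equation indexed by $\sigma$ forces $\det(1+N\sigma)=0$. On the other hand, the average of these determinants over $\sym_n$ is $1$. The use of valuations is the standard device of tropical geometry, going back to Bieri and Groves \cite{BG}. For scalar $N$, the average is the classical formula counting invariants in an exterior algebra; see \cite{Sol}. The same argument shows that a general translate of a hypersurface in a torus contains no orbit of an irreducible Weyl group (Corollary~\ref{cor:weyl}).

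Other work on general symmetric ideals goes in different directions. For forms involving all monomials of a given degree, in sufficiently many variables, Hilbert functions and Betti numbers are known; see Seceleanu--\c{S}ega \cite{SS} and Walker \cite{Wal}. Those ideals fall under Theorem~\ref{thm:Kre}(1). Moustrou, Riener and Verdure \cite{MRV} restrict the zero set of a symmetric ideal by finding Specht polynomials in it, provided that enough variables are available. Our results put no lower bound on $n$. For sparse systems without symmetry, the decomposition of the zero set along coordinate tori, which we also use, was studied by Herrero, Jeronimo and Sabia \cite{HJS}.

We begin in Section~\ref{s:rep} with the linear algebra, and in Section~\ref{s:torus} we apply it to hypersurfaces in tori. Section~\ref{s:hom} treats homogeneous polynomials and contains the proof of Conjecture~\ref{conj}(a). Arbitrary supports are handled in Section~\ref{s:inhom}, and subgroups of $\sym_n$ in Section~\ref{s:groups}. Section~\ref{s:main} assembles the main theorem and ends with examples.

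\section{Exterior powers of permutation representations}\label{s:rep}

Throughout this section $V$ is a finite-dimensional rational representation of a finite group $G$. The \emph{standard representation} of a subgroup of $\sym_n$ is the space $\{u\in\Q^n:|u|=0\}$, where $|u|$ is the sum of the entries of $u$. We write $\one=\one_{[n]}$.

\begin{defn}
We say that $V$ \emph{has no exterior invariants} if $(\bw^jV)^G=0$ for all $j\ge1$.
\end{defn}

\begin{fact}\label{fact}
Let $V$ be the standard representation of $\sym_n$. The representations $\bw^jV$, for $0\le j\le n-1$, are absolutely irreducible and pairwise non-isomorphic \cite[Proposition 3.12, Exercise 4.6]{FH}. By a theorem of Steinberg \cite[Ch.~V, \S2, Exercise 3]{Bou}, the exterior powers of the reflection representation of any irreducible Weyl group are also irreducible and pairwise non-isomorphic. In particular, these representations have no exterior invariants.
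\end{fact}

For $B,C\in\End(V)$, there are $D_j\in\End(\bw^jV)$ such that
\begin{equation}\label{eq:expand}
\det(B+Ch)=\det B+\sum_{j\ge1}\tr(D_j\,\bw^jh)\qquad\text{for all }h\in\End(V).
\end{equation}
Indeed, $B+Ch$ is the product of the block matrices $(B\ \ C)$ and $\binom{1}{h}$. By the Cauchy--Binet formula, its determinant is $\det B$ plus a linear combination of the minors of $h$ of positive size.

\begin{lem}\label{lem:average}
If $V$ has no exterior invariants, then every $N\in\End(V)$ satisfies
\[
\frac1{\#G}\sum_{g\in G}\det(1+Ng)=1.
\]
In particular, $1+Ng$ is invertible for some $g\in G$.
\end{lem}

\begin{proof}
The average of $\bw^jg$ is the projection onto $(\bw^jV)^G$, which is zero for $j\ge1$. Now average \eqref{eq:expand}.
\end{proof}

For the full symmetric group a stronger statement holds.

\begin{lem}\label{lem:transverse}
Let $V$ be the standard representation of $\sym_n$, and let $U\subseteq V\oplus V$ be a subspace with $\dim U\le n-1$. Then there is $\sigma\in\sym_n$ such that $U$ contains no vector $(u,\sigma u)$ with $u\ne0$.
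\end{lem}

\begin{proof}
We may enlarge $U$ so that $\dim U=n-1$. Then $U$ is the kernel of a surjection $V\oplus V\to V$, say $(u,u')\mapsto Bu+Cu'$. We must find $\sigma$ with $\det(B+C\sigma)\ne0$.

Suppose there is none. By Fact~\ref{fact}, the matrix coefficients of the representations $\bw^jV$ are linearly independent functions on $\sym_n$. Hence $\det B$ and all the $D_j$ in \eqref{eq:expand} vanish, and $\det(B+Ch)=0$ for every $h\in\End(V)$.

Since $\im B+\im C=V$, some subspace $V'$ is mapped isomorphically by $C$ onto a complement of $\im B$. Let $h$ map $\ker B$ isomorphically onto $V'$ and vanish on a complement of $\ker B$. Then $B+Ch$ is surjective, a contradiction.
\end{proof}

The next criterion will be used for subgroups.

\begin{lem}\label{lem:odd}
Let $H\subseteq\sym_s$. Suppose that every $C\subseteq[s]$ with $\#C\ge2$ is stabilized by an element of $H$ that induces an odd permutation of $C$. Then the standard representation $V$ of $H$ has no exterior invariants.
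\end{lem}

\begin{proof}
Such an element changes the sign of the basis vector of $\bw^{\#C}\Q^s$ indexed by $C$. This vector therefore has coefficient zero in every invariant, so $(\bw^j\Q^s)^H=0$ for $j\ge2$. For $j\ge1$, the map $\omega\mapsto\one\wedge\omega$ embeds $\bw^jV$ equivariantly in $\bw^{j+1}\Q^s$.
\end{proof}

\section{Translates of hypersurfaces in a torus}\label{s:torus}

From here until Section~\ref{s:main}, the field $\kk$ is algebraically closed.

\begin{notation}
Let a finite group $G$ act on a lattice $M$, and let $T=\Hom(M,\kk^*)$ be the associated torus. We write $x^a$ for the value of $x\in T$ at $a\in M$. For a Laurent polynomial $f=\sum c_ax^a\in\kk[M]$, and for $g\in G$ and $t\in T$, put
\[
g\cdot f=\sum c_ax^{ga},\qquad f_t=\sum c_at^ax^a,\qquad
Z_G(f)=\{x\in T:(g\cdot f)(x)=0\text{ for all }g\in G\}.
\]
Thus $Z_G(f)$ is the union of the orbits contained in the zero set of $f$. When $M=\Z^s$ and $G=\sym_s$, we write $Z(f)$.
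\end{notation}

In an algebraic family of Laurent polynomials, the loci where $Z_G(f)$ is empty and where it is finite are constructible, by Chevalley's theorems. The same is true of the locus where several such sets have a common point. We use this freely.

\subsection{Valuations}

\begin{lem}\label{lem:val}
Let $F$ be an extension field of $\kk$ with transcendence basis $z_1,\dots,z_m$. There is a group homomorphism $\nu\colon F^*\to\Q^m$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $\nu(\kk^*)=0$, and $\nu(z_1),\dots,\nu(z_m)$ is the standard basis of $\Q^m$.
\item If a nonempty sum $y_1+\dots+y_p$ of elements of $F^*$ is zero, then $\nu(y_i)=\nu(y_j)$ for some $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
Sending a polynomial to its lexicographically smallest exponent defines a valuation of $\kk(z_1,\dots,z_m)$ with value group $\Z^m$. It extends to the algebraic extension $F$, with values in the divisible hull $\Q^m$; see \cite[Ch.~VI]{ZS}. Property (2) holds for every valuation.
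\end{proof}

We call a point $t$ of $T$ with values in a field $F\supseteq\kk$ \emph{generic} if its coordinates, with respect to a basis of $M$, are algebraically independent over $\kk$.

\begin{thm}\label{thm:torus}
Suppose that $V=M\otimes\Q$ has no exterior invariants, and let $0\ne f\in\kk[M]$.
\begin{enumerate}[\quad\rm(1)]
\item If $t$ is a generic point of $T$, then the elements $g\cdot f_t$, for $g\in G$, generate the unit ideal of $\kk(t)[M]$.
\item $Z_G(f_t)=\emptyset$ for general $t\in T$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) fails, the Nullstellensatz gives a common zero $x$ with values in the algebraic closure $F$ of $\kk(t)$. Lemma~\ref{lem:val} provides $\nu\colon F^*\to V$ with $\nu(t^u)=u$ for all $u\in M$. The homomorphism $u\mapsto\nu(x^u)$ extends to a linear map $N\in\End(V)$.

Let $g\in G$. In the equation $\sum_ac_at^ax^{ga}=0$, the term indexed by $a$ has value $a+Nga$. Two distinct terms have the same value, so
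\[
(1+Ng)(a-b)=0\qquad\text{for some }a\ne b.
\]
Thus $1+Ng$ is singular for every $g$, contrary to Lemma~\ref{lem:average}. This proves (1).

For (2), write $1=\sum_gh_g\,(g\cdot f_t)$ with $h_g\in\kk(t)[M]$. This identity can be specialized at any point of $T$ where no denominator vanishes.
\end{proof}

By Fact~\ref{fact}, we obtain the following.

\begin{cor}\label{cor:weyl}
Let an irreducible Weyl group act on a lattice in its reflection representation, and let $T$ be the associated torus. A general translate of any hypersurface of $T$ contains no orbit of the group.
\end{cor}

\subsection{General coefficients}

Two lemmas allow us to pass from general translates to general coefficients. Fix a nonempty finite set $B\subset M$, and identify $(\kk^*)^B$ with the set of Laurent polynomials with support $B$.

\begin{lem}\label{lem:transfer}
Let $P\subseteq(\kk^*)^B$ be constructible. Suppose that for every $f$ in some dense open subset of $(\kk^*)^B$, we have $f_t\in P$ for general $t\in T$. Then $P$ contains a dense open set.
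\end{lem}

\begin{proof}
Otherwise the complement of $P$ contains a dense open set $U$. Choose $f\in U$ to which the hypothesis applies. The set of $t$ with $f_t\in U$ is open and contains the identity. Hence it contains some $t$ with $f_t\in P$, which is absurd.
\end{proof}

\begin{lem}\label{lem:binomial}
Let $u\in M$ be primitive, and suppose that $B$ does not lie on a line parallel to $u$. Then a general $f$ with support $B$ has no factor $x^u-\gamma$ with $\gamma\in\kk^*$. If $B$ lies on no line at all, then a general $f$ has no such factor for any primitive $u$.
\end{lem}

\begin{proof}
Group the terms of $f$ by cosets of $\Z u$, so that $f=\sum_ix^{a_i}p_i(x^u)$ for univariate polynomials $p_i$. Then $x^u-\gamma$ divides $f$ if and only if $p_i(\gamma)=0$ for all $i$. There are at least two polynomials $p_i$, and their coefficients vary independently. So for general $f$ they have no common root in $\kk^*$.

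If $u$ is not parallel to a difference of two elements of $B$, then each $p_i$ is a monomial. Only finitely many $u$ remain, which gives the last statement.
\end{proof}

\section{Homogeneous symmetric ideals}\label{s:hom}

\begin{notation}
For $S\subseteq[n]$, let $T_S\cong(\kk^*)^S$ be the set of points whose nonzero coordinates are exactly those indexed by $S$. For $f\in R$, let $f|_S$ be obtained by setting $x_i=0$ for $i\notin S$. An ideal has monomial radical if and only if its zero set is a union of sets $T_S$.
\end{notation}

\begin{prop}\label{prop:hom}
Let $H\subseteq\sym_s$ be a subgroup whose standard representation has no exterior invariants, for instance $H=\sym_s$.
\begin{enumerate}[\quad\rm(1)]
\item If $f\in\kk[\Z^s]$ is nonzero and homogeneous, then $Z_H(f_t)=\emptyset$ for general $t\in(\kk^*)^s$.
\item If $B\subset\Z^s$ is finite, nonempty and homogeneous, then $Z_H(f)=\emptyset$ for general $f$ with support $B$.
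\end{enumerate}
\end{prop}

\begin{proof}
Dividing $f$ by a monomial changes neither $Z_H(f)$ nor $Z_H(f_t)$. So we may assume $f\in\kk[M]$, where $M=\{u\in\Z^s:|u|=0\}$. The torus $(\kk^*)^s$ maps equivariantly onto $\Hom(M,\kk^*)$. Thus (1) follows from Theorem~\ref{thm:torus}, and (2) follows from (1) by Lemma~\ref{lem:transfer}.
\end{proof}

\begin{thm}\label{thm:hom}
Let $A\subset\N^n$ be a homogeneous support set of positive degree.
\begin{enumerate}[\quad\rm(1)]
\item For every $f$ with support $A$ and general $t\in(\kk^*)^n$, we have $\sqrt{(\sym_n\cdot f_t)}=J_\kappa$.
\item For general $f$ with support $A$, we have $\sqrt{(\sym_n\cdot f)}=J_\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=\VV(\sym_n\cdot f_t)$. The ideal $J_\kappa$ is radical and contains $(\sym_n\cdot f_t)$, so it suffices to show that $X\cap Y_s=\emptyset$ for $s\ge\kappa$.

Choose an $s$-element set $S$ that contains $\supp(a)$ for some $a\in A$. Then $f|_S$ is nonzero and homogeneous. Using only the permutations that stabilize $S$, we see that $X\cap T_S\subseteq Z(f_t|_S)$. The latter set is empty for general $t$, by Proposition~\ref{prop:hom}(1). Since $X$ is $\sym_n$-stable, $X\cap Y_s=\emptyset$.

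This proves (1). The same argument with Proposition~\ref{prop:hom}(2) proves (2).
\end{proof}

The proof can be made effective.

\begin{prop}\label{prop:explicit}
Let $f\in R$ be homogeneous of degree $d\ge1$ with support $A$, and let $q\ge n(2d)^n$ be an integer. Let $\nu$ be a real valuation of $\kk$ that vanishes on the nonzero coefficients of $f$. If $\nu(t_i)=q^i$ for all $i$, then $\sqrt{(\sym_n\cdot f_t)}=J_{\kappa(A)}$.
\end{prop}

\begin{proof}
As above, we must show that $Z(f_t|_S)=\emptyset$ whenever $f|_S\ne0$. Suppose $x$ lies in this set, and put $w=(q^i)_{i\in S}$ and $v=(\nu(x_i))_{i\in S}$. For each permutation $\sigma$ of $S$, there is a nonzero difference $u_\sigma$ of two exponents of $f|_S$ with
\begin{equation}\label{eq:tie}
\langle u_\sigma,w\rangle+\langle\sigma u_\sigma,v\rangle=0.
\end{equation}
The vectors $\sigma u_\sigma$ lie in the standard representation $V\subset\Q^S$. Let $\sigma_1u_{\sigma_1},\dots,\sigma_mu_{\sigma_m}$ be a basis of their span, so that $m\le n-1$. Choose $N\in\End(V)$ with $N\sigma_iu_{\sigma_i}=-u_{\sigma_i}$ for all $i$. By Lemma~\ref{lem:average}, there is $\sigma$ such that $z=(1+N\sigma)u_\sigma$ is nonzero.

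Write $\sigma u_\sigma=\sum_i\lambda_i\sigma_iu_{\sigma_i}$. Then $z=u_\sigma-\sum_i\lambda_iu_{\sigma_i}$, and \eqref{eq:tie} gives $\langle z,w\rangle=0$. The entries of each $u_\tau$ have absolute value at most $d$, and their absolute values sum to at most $2d$. By Cramer's rule, there is an integer $D\ne0$ such that $D$ and all $D\lambda_i$ are integers of absolute value at most $(2d)^m$. So $Dz$ is a nonzero integer vector whose entries have absolute value at most $nd(2d)^{n-1}<q$. Such a vector is not orthogonal to a vector of distinct powers of $q$, a contradiction.
\end{proof}

For example, if $f$ has integer coefficients and the prime $p$ divides none of the nonzero ones, one can take $t_i=p^{q^i}$.

\section{Symmetric ideals with arbitrary supports}\label{s:inhom}

\subsection{Zeros in the torus}

If $x_1\cdots x_n-\gamma$ divides $f$, then $Z(f_t)$ contains a hypersurface for every $t$. We show that nothing else can make $Z(f_t)$ infinite for general $t$.

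\begin{thm}\label{thm:finite}
Let $f\in\kk[\Z^n]$ be nonzero, with no factor of the form $x_1\cdots x_n-\gamma$ where $\gamma\in\kk^*$. Then $Z(f_t)$ is finite for general $t\in(\kk^*)^n$.
\end{thm}

\begin{proof}
Suppose not. Then the common zero set of the $\sigma\cdot f_t$ contains a curve when $t$ is generic. Taking the generic point $x$ of such a curve, we obtain a field $F=\kk(t,x)$ of transcendence degree $n+1$ over $\kk$, in which $t_1,\dots,t_n$ are algebraically independent and
\begin{equation}\label{eq:system}
\sum_ac_at^ax^{\sigma a}=0\qquad\text{for all }\sigma\in\sym_n.
\end{equation}
Put $P=\prod_it_ix_i$. Since $\kk$ is algebraically closed, either $P\in\kk^*$ or $P$ is transcendental over $\kk$.

\smallskip
\emph{Case 1: $P\in\kk^*$.} Choose $\lambda\in\kk^*$ with $\lambda^n=P$, and choose $\mu$ in the algebraic closure of $F$ with $\mu^n=\prod_it_i$. The points $t'=t/\mu$ and $x'=\mu x/\lambda$ each have coordinates with product $1$. They are therefore points of the torus with character lattice $M'=\Z^n/\Z\one$. The point $t'$ is generic, since $t'_i/t'_j=t_i/t_j$.

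Let $h\in\kk[M']$ be the image of $\sum_ac_a\lambda^{|a|}x^a$. It is nonzero, because $x_1\cdots x_n-\lambda^n$ does not divide $f$. By \eqref{eq:system},
\[
(\sigma\cdot h_{t'})(x')=\sum_ac_a\lambda^{|a|}(t/\mu)^a(\mu x/\lambda)^{\sigma a}=\sum_ac_at^ax^{\sigma a}=0
\]
for all $\sigma$. Since $M'\otimes\Q$ is isomorphic to the standard representation, this contradicts Theorem~\ref{thm:torus}(1).

\smallskip
\emph{Case 2: $P$ is transcendental.} Complete $P$ to a transcendence basis of $F$ using some of the $t_i$ and $x_i$, and let $\nu\colon F^*\to\Q^{n+1}$ be as in Lemma~\ref{lem:val}. The rule $(u,u')\mapsto\nu(t^ux^{u'})$ extends to a linear surjection
\[
\Q^n\oplus\Q^n\longrightarrow\Q^{n+1}.
\]
Its kernel $K$ has dimension $n-1$, and $(\one,\one)\notin K$ because $\nu(P)\ne0$. Let $V\subset\Q^n$ be the standard representation, and put
\[
U=\bigl(K+\Q(\one,\one)\bigr)\cap(V\oplus V).
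\]
The first space in this intersection has dimension $n$ and is not contained in the second. So $\dim U\le n-1$.

Let $\sigma\in\sym_n$. Two terms of \eqref{eq:system} have the same value, so $(u,\sigma u)\in K$ for some $u\ne0$. The vector $u$ is not a multiple of $\one$, because $(\one,\one)\notin K$. Hence $u_0=u-\frac{|u|}{n}\one$ is a nonzero element of $V$, and $(u_0,\sigma u_0)\in U$. Since $\sigma$ was arbitrary, this contradicts Lemma~\ref{lem:transverse}.
\end{proof}

We call a finite set $B\subset\Z^s$ \emph{vertical} if it has at least two elements and lies on a line parallel to $\one$.

\begin{cor}\label{cor:trichotomy}
Let $B\subset\Z^s$ be finite and nonempty, and let $f$ be general with support $B$.
\begin{enumerate}[\quad\rm(1)]
\item If $B$ is homogeneous, then $Z(f)=\emptyset$.
\item If $B$ is vertical, then $f=x^ap(x_1\cdots x_s)$ for a univariate polynomial $p$, and $Z(f)$ is the nonempty hypersurface $p(x_1\cdots x_s)=0$ of the torus.
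\item In all other cases, $Z(f)$ is finite and nonempty.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Proposition~\ref{prop:hom}(2), and (2) is immediate. In case (3), $B$ does not lie on a line parallel to $\one$. Finiteness follows from Lemma~\ref{lem:binomial}, Theorem~\ref{thm:finite} and Lemma~\ref{lem:transfer}. Finally, as observed in \cite[Remark 6]{Kre}, the Laurent polynomial $f(z,\dots,z)$ has at least two terms. It therefore has a root $z\in\kk^*$, and $(z,\dots,z)\in Z(f)$.
\end{proof}

\subsection{Zeros in affine space}

\begin{thm}\label{thm:strata}
Let $f_1,\dots,f_r$ be general with supports $A_1,\dots,A_r$. Let $X$ be the zero set of $(\sym_n\cdot f_1,\dots,\sym_n\cdot f_r)$, and let $\kappa\le s\le n$.
\begin{enumerate}[\quad\rm(1)]
\item If $s$ is not exceptional, then $X\cap Y_s=\emptyset$.
\item If $s$ is exceptional and not vertical, then $X\cap Y_s$ is finite and nonempty.
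\item If $s$ is vertical, there is a nonempty finite set $\Gamma\subset\kk^*$ such that $X\cap Y_s$ consists of the points of $Y_s$ whose nonzero coordinates have their product in $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
By symmetry it suffices to describe $X\cap T_{[s]}$. For an index $j$ and an $s$-element set $S\subseteq[n]$, put
\[
D_{j,S}=\{(j,a):a\in A_j,\ \supp(a)\subseteq S\}.
\]
These sets index the terms of the polynomials $f_j|_S$, and their union is $E_s$. We regard $f_j|_S$ as a polynomial in $x_1,\dots,x_s$ through a bijection $S\to[s]$. The set $Z(f_j|_S)$ does not depend on the bijection, so it depends only on $D=D_{j,S}$, and we denote it by $Z_D$. On $T_{[s]}$, the polynomial $\sigma\cdot f_j$ involves only the terms of $f_j|_S$ with $S=\sigma^{-1}[s]$. It follows that
\begin{equation}\label{eq:intersection}
X\cap T_{[s]}=\bigcap_DZ_D,
\end{equation}
where $D$ runs over the distinct nonempty sets among the $D_{j,S}$.

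We call $D=D_{j,S}$ vertical if its exponents form a vertical subset of $\Z^S$. In that case one of the exponents has support exactly $S$. So a vertical $D$ determines $(j,S)$ and is contained in no other set $D_{j',S'}$.

\smallskip
\emph{Step 1: if $D\ne D'$ both occur in \eqref{eq:intersection}, then $Z_D\cap Z_{D'}=\emptyset$.} If one of the two sets is vertical, call that one $D$. Otherwise, name them so that $D\not\subseteq D'$. In both cases there is a pair $(j,a)\in D\setminus D'$. Let $c$ be the corresponding coefficient, and fix general values of all the other coefficients. The set $Z_{D'}$ does not depend on $c$.

If $D'$ is not vertical, then $Z_{D'}$ is finite by Corollary~\ref{cor:trichotomy}. Each of its points lies in $Z_D$ for at most one value of $c$. If $D'$ is vertical, then so is $D$. In this case $Z_{D'}$ is a finite union of hypersurfaces $x_1\cdots x_s=\gamma$, and each of them meets $Z_D$ for at most one value of $c$.

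Thus only finitely many values of $c$ give a common point. The locus of coefficients with a common point is constructible, so it is not dense.

\smallskip
\emph{Step 2: exactly one set occurs in \eqref{eq:intersection} if and only if {\rm(i)} and {\rm(ii)} of Definition~\ref{def:exc} hold.} If (i) and (ii) hold, then every $D_{j,S}$ is empty or equal to $E_s$. If (i) fails, there are nonempty sets with different indices $j$. Suppose that (i) holds and (ii) fails. Then $s<n$, and there are $(j,a),(j,b)\in E_s$ and $i\in\supp(b)\setminus\supp(a)$. Choose an $s$-element set $S\supseteq\supp(a)$ with $i\notin S$. The set $D_{j,S}$ is nonempty and does not contain $(j,b)$, so a second set must occur.

\smallskip
By these two steps, $X\cap T_{[s]}$ is empty unless (i) and (ii) hold, and then it equals $Z_{E_s}$. We now apply Corollary~\ref{cor:trichotomy} to $D=E_s$. This set is inhomogeneous exactly when (iii) holds, and it is vertical exactly when $s$ is vertical.
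\end{proof}

\section{Subgroups of the symmetric group}\label{s:groups}

We next ask for which permutation groups the radical of a general homogeneous orbit is always monomial. We write $\alt_s$ for the alternating group. Its standard representation has an exterior invariant in top degree, so it needs a separate argument.

\subsection{Alternating groups}

\begin{prop}\label{prop:alt}
Suppose $\ch(\kk)=0$ and $s\ge3$. If $B\subset\Z^s$ is finite, nonempty and homogeneous, then $Z_{\alt_s}(f)=\emptyset$ for general $f$ with support $B$.
\end{prop}

\begin{proof}
The condition is constructible and defined over $\Q$, so we may take $\kk=\C$. After dividing by a monomial, we may assume that $B$ lies in $M=\{u\in\Z^s:|u|=0\}$. We work in $T=\Hom(M,\C^*)$, and we put $G=\alt_s$ and $m=s-1$. The case $\#B=1$ is trivial. By Lemmas~\ref{lem:transfer} and~\ref{lem:binomial}, it is enough to show that $Z_G(f_t)=\emptyset$ for general $t$ in each of the following two cases.

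First suppose that $B$ lies on a line, so that $f=x^ap(x^u)$ with $u\ne0$. If $x\in Z_G(f_t)$, then $t^ux^{gu}$ is a root of $p$ for every $g\in G$. Since $\sum_ggu=0$, the product of these roots is $t^{(\#G)u}$. This number then lies in a fixed finite set, which is false for general $t$.

Now suppose that $f$ has no factor $x^u-\gamma$ with $u$ primitive, and that $Z_G(f_t)\ne\emptyset$ for a dense set of $t$. By generic smoothness, a point of $Z_G(f_t)$ can be chosen holomorphically for $t$ in a small open set. Identify the Lie algebra of $T$ with $V=M\otimes\C$, using the standard symmetric bilinear form. In exponential coordinates we obtain a holomorphic map $\varphi$ from a ball in $V$ to $V$ such that
\begin{equation}\label{eq:hol}
f\bigl(\exp(\tau+g\varphi(\tau))\bigr)=0\qquad\text{for all }g\in G\text{ and all }\tau\text{ in the ball}.
\end{equation}
None of the maps $\tau\mapsto\tau+g\varphi(\tau)$ can be a local isomorphism. So the derivative $N$ of $\varphi$ at any point satisfies
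\begin{equation}\label{eq:altdet}
0=\det(1+gN)=\sum_{j=0}^m\tr(\bw^jg\,\bw^jN)\qquad\text{for all }g\in G.
\end{equation}

\smallskip
\emph{Step 1: $N$ is orthogonal.} By Fact~\ref{fact}, for $0<j<m$ the $\sym_s$-representation $\bw^jV$ is irreducible and is neither the trivial nor the sign representation. It therefore has no $G$-invariants. Averaging over $G$ gives
\begin{equation}\label{eq:altavg}
\frac1{\#G}\sum_{g\in G}\det(1+zgN)=1+z^m\det N.
\end{equation}
Setting $z=1$ shows that $\det N=-1$.

If $s=3$, then \eqref{eq:altdet} says that $\tr(gN)=0$ for the three rotations $g\in G$. In an orthonormal basis, $N$ is then symmetric and traceless with determinant $-1$, so it is orthogonal.

Let $s\ge4$. Then $G$ is doubly transitive, so $V$ is an irreducible $G$-module. Inducing it to $\sym_s$ gives $V\oplus\bw^{m-1}V$. By Frobenius reciprocity, $V$ is a $G$-constituent of $\bw^jV$ only for $j=1$ and $j=m-1$. As $g$ is orthogonal with determinant $1$, the term $j=m-1$ of \eqref{eq:altdet} is
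\[
\det(gN)\tr\bigl((gN)^{-1}\bigr)=-\tr\bigl(g\,(N^{-1})^{\sf T}\bigr).
\]
Matrix coefficients of non-isomorphic irreducible representations are independent, so $\tr\bigl(g(N-(N^{-1})^{\sf T})\bigr)=0$ for all $g\in G$. The elements of $G$ span $\End(V)$, and hence $N=(N^{-1})^{\sf T}$.

\smallskip
\emph{Step 2: $\varphi$ is affine.} By Step 1, the functions $\langle\partial_j\varphi,\partial_l\varphi\rangle$ are constant. Thus $\langle\partial_i\partial_j\varphi,\partial_l\varphi\rangle$ is symmetric in $i,j$ and antisymmetric in $j,l$, and so it is zero. The vectors $\partial_l\varphi$ form a basis, so all second derivatives of $\varphi$ vanish.

\smallskip
\emph{Step 3: $f$ has a binomial factor.} Every summand in \eqref{eq:altavg} vanishes at $z=1$, and their average $1-z^m$ has a simple zero there. So some summand has a simple zero at $z=1$. For the corresponding $g$, the space $L=\im(1+gN)$ is a hyperplane.

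By \eqref{eq:hol} and Step 2, $f\circ\exp$ vanishes on an open subset of a translate of $L$, and hence on the whole translate. So $f$ vanishes on a coset of the Zariski closure of $\exp(L)$. This closure is a subtorus whose Lie algebra contains $L$, and it is proper because $f\ne0$. It thus has codimension one, and $f$ has a factor $x^u-\gamma$ with $u$ primitive. This contradicts our assumption.
\end{proof}

\subsection{The classification}

The group $\PGL_2(5)$ acts sharply $3$-transitively on the six points of the projective line $\F_5\cup\{\infty\}$.

\begin{lem}\label{lem:pgl}
Let $C\subseteq S\subseteq\F_5\cup\{\infty\}$ with $\#C\ge2$. Some element of $\PGL_2(5)$ stabilizes both $S$ and $C$ and induces an odd permutation of $C$.
\end{lem}

\begin{proof}
For $\#S\le3$ this follows from $3$-transitivity. Taking complements, we see that the group is transitive on the subsets of each size.

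If $\#S=4$, we may take $S=\F_5^*$. The maps $y\mapsto ay^{\pm1}$ induce on $S$ the transpositions $(1\,4)$ and $(2\,3)$ and all three double transpositions. If $C$ contains $\{1,4\}$ or $\{2,3\}$, we use the corresponding transposition. Otherwise $C$ has two elements, and a double transposition exchanges them.

If $\#S=5$, we may take $S=\F_5$. For $a\ne b$, the map $y\mapsto a+b-y$ induces a transposition on $\{a,b\}$ and on $\F_5\setminus\{a,b\}$. If $\#C\ge4$, a conjugate of $y\mapsto2y$ by a translation induces a $4$-cycle on $C$.

If $\#S=6$, then either $C$ lies in a $5$-element set and the previous case applies, or $C=S$ and we use $y\mapsto2y$.
\end{proof}

\begin{thm}\label{thm:groups}
Suppose $\ch(\kk)=0$. The following are equivalent for a subgroup $G\subseteq\sym_n$.
\begin{enumerate}[\quad\rm(1)]
\item For every homogeneous support set $A$, the ideal $\sqrt{(G\cdot f)}$ is monomial for general $f$ with support $A$.
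\item For every nonempty $S\subseteq[n]$, the setwise stabilizer $G_S$ is transitive on $S$.
\item $G=\sym_n$, or $G=\alt_n$ with $n\ge4$, or $n=6$ and $G$ is conjugate to $\PGL_2(5)$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose that $S$ is the disjoint union of two nonempty $G_S$-stable sets $O$ and $O'$. Consider the homogeneous binomials
\[
f=x^{\one_S}\bigl(c_1x^{(\#O')\one_O}+c_2x^{(\#O)\one_{O'}}\bigr),\qquad c_1,c_2\in\kk^*.
\]
If $g\in G_S$, then $g\cdot f=f$. If $g\notin G_S$, then $g\cdot f$ vanishes on $T_S$. So $\VV(G\cdot f)\cap T_S$ is a nonempty hypersurface of $T_S$, and the radical is not monomial.

$(2)\Rightarrow(3)$. Applying (2) to their union, we see that two $s$-element sets with $s-1$ common elements lie in the same $G$-orbit. Hence $G$ is transitive on $s$-element sets for every $s$. By the theorem of Beaumont and Peterson \cite{BP}, such a group contains $\alt_n$, or is $\PGL_2(5)$ of degree $6$, or has degree $5$ and order $20$, or has degree $9$ and order $504$ or $1512$. Condition (2) also implies that every $s\le n$ divides $\#G$. This excludes the groups of degree $5$ and $9$ just listed, as well as $\alt_2$ and $\alt_3$.

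$(3)\Rightarrow(1)$. Let $S\subseteq[n]$, and let $H$ be the group that $G_S$ induces on $S$. If $(g\cdot f)|_S=0$ for all $g\in G$, then $T_S\subseteq\VV(G\cdot f)$. Otherwise, choose $g$ such that $h=(g\cdot f)|_S$ is nonzero. Then $h$ is a general polynomial with a fixed homogeneous support, and
\[
\VV(G\cdot f)\cap T_S\subseteq Z_H(h).
\]
We claim that $Z_H(h)=\emptyset$. If $H$ is the full symmetric group of $S$, this is Proposition~\ref{prop:hom}(2). If $G=\PGL_2(5)$, the same proposition applies, by Lemmas~\ref{lem:pgl} and~\ref{lem:odd}. In the remaining case, $G=\alt_n$ and $\#S\ge n-1\ge3$. Then $H$ is the alternating group of $S$, and Proposition~\ref{prop:alt} applies. So $\VV(G\cdot f)$ is a union of sets $T_S$.
\end{proof}

\begin{rem}
The characteristic was used only in Proposition~\ref{prop:alt}. In any characteristic, (1) holds for $\sym_n$ and $\PGL_2(5)$, and it fails for all groups not listed in (3). We have not settled the case of alternating groups in positive characteristic.
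\end{rem}

\section{The main theorem, and examples}\label{s:main}

We now return to an arbitrary infinite field.

\begin{thm}\label{thm:main}
Theorems~\ref{thm:hom}, \ref{thm:strata} and~\ref{thm:groups} hold over every infinite field $\kk$, of characteristic zero in the case of Theorem~\ref{thm:groups}. Moreover, the ideal $I$ of Theorem~\ref{thm:strata} has monomial radical if and only if no $s$ is exceptional, and then $\sqrt I=J_\kappa$. In other words, all three parts of the Main Theorem hold.
\end{thm}

\begin{proof}
First let $\kk$ be algebraically closed. If no $s$ is exceptional, then $\VV(I)=\VV(J_\kappa)$ by Theorem~\ref{thm:strata}, so $\sqrt I=J_\kappa$. If $s$ is exceptional, then $\VV(I)\cap T_{[s]}$ is a nonempty proper subset of $T_{[s]}$, so $\sqrt I$ is not monomial.

Now let $\kk$ be infinite, with algebraic closure $\bar\kk$. A nonzero polynomial over $\bar\kk$ can be written as $\sum_i\beta_ih_i$, where the $\beta_i\in\bar\kk$ are linearly independent over $\kk$ and the $h_i$ are nonzero polynomials over $\kk$. It is nonzero at every $\kk$-point where $h_1$ is nonzero. Hence a statement that holds for general parameters over $\bar\kk$ also holds for general parameters over $\kk$.

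Finally, put $\bar R=R\otimes_\kk\bar\kk$. For any ideal $I\subseteq R$, faithful flatness gives $\sqrt I=R\cap\sqrt{I\bar R}$. It follows that $\sqrt I$ is monomial if and only if $\sqrt{I\bar R}$ is, and then both ideals have the same monomial generators.
\end{proof}

Our first example disproves Conjecture~\ref{conj}(b).

\begin{ex}\label{ex:false}
Let $n\ge2$ and $f=c_0+c_1x_1+c_2x_1^2$. Here $\kappa=0$, so $\VV(J_\kappa)=\emptyset$, and the only exceptional value is $s=n$. If $\alpha$ and $\beta$ are the roots of $f$, then
\[
\VV(\sym_n\cdot f)=\{\alpha,\beta\}^n.
\]
For any fixed $e\ge1$, general coefficients give $\alpha^e\ne\beta^e$. So the point $(\alpha,\beta,\dots,\beta)$ lies in neither of the two sets allowed by Conjecture~\ref{conj}(b).
\end{ex}

The two kinds of exceptional values can occur together.

\begin{ex}
Let $n\ge3$ and $f=c_1x_1x_2+c_2x_1^2x_2^2$, and put $\gamma=-c_1/c_2$. Here $\kappa=2$. The value $s=2$ is vertical, and every $s\ge3$ is exceptional but not vertical. The zero set of $(\sym_n\cdot f)$ consists of the coordinate axes, the hyperbolas $x_ix_j=\gamma$ in the coordinate planes, and the finitely many points $\pm\sqrt\gamma\,\one_S$ with $\#S\ge3$.
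\end{ex}

Finally, for alternating groups a general rescaling of the variables is not enough, in contrast with Theorem~\ref{thm:hom}(1).

\begin{ex}
Let $n\ge4$ and let $f=\prod(x^{\one_P}-x^{\one_Q})$. The product runs over all ordered pairs of disjoint nonempty subsets $P,Q\subseteq[n]$ of equal size. Given $t\in(\kk^*)^n$, put $x=(t_2,t_1,t_3,\dots,t_n)$. For $\sigma\in\alt_n$ we have $(\sigma\cdot f_t)(x)=f(y)$, where $y_i=t_it_{\rho(i)}$ and $\rho=(1\,2)\sigma$.

The permutation $\rho$ is odd, so it has a cycle $(i_1\,i_2\,\dots\,i_{2l})$ of even length. Both $y_{i_1}y_{i_3}\cdots y_{i_{2l-1}}$ and $y_{i_2}y_{i_4}\cdots y_{i_{2l}}$ equal $t_{i_1}t_{i_2}\cdots t_{i_{2l}}$, and hence $f(y)=0$. Thus $(\alt_n\cdot f_t)$ has a zero in the torus, and its radical is not monomial for any $t$.
\end{ex}

\end{document}
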